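\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\B{\mathbb B}
\def\F{\mathcal F}\def\A{\mathcal A}\def\C{\mathcal C}\def\En{\mathcal E}
\def\d{\mathrm d}\def\eps{\varepsilon}\def\1{\mathbf 1}

\title{Strong solutions and flows for SDEs driven by fractional Brownian motion with discontinuous drifts and Sobolev diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove strong well-posedness for multidimensional SDEs driven by fractional Brownian motion with any Hurst parameter $H>1/2$, measuring the regularity of the coefficients in $L^2$ instead of $L^\infty$. The drift $b$ is measurable with linear growth, and the diffusion coefficient $\sigma$ is nondegenerate and H\"older continuous of order greater than $1/H-1$. If $b$ has more than $1-\frac1{2H}$ derivatives and $\sigma$ more than $\frac1{2H}$ derivatives in $L^2_{loc}$, there is a unique strong solution from every point outside a set of Hausdorff codimension at least $1/H$. This covers all drifts of locally bounded variation and linear growth. Under a Morrey condition, we obtain path-by-path uniqueness from all points simultaneously and a Sobolev flow of homeomorphisms. Piecewise Lipschitz drifts satisfy this condition.
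\end{abstract}

\section{Introduction}

A nondegenerate Brownian noise compensates for very rough coefficients. By the work of Krylov and R\"ockner \cite{KR} and Zhang \cite{Zh}, there is a unique strong solution when $b$ and $\nabla\sigma$ belong to $L^p(\R^d)$ with $p>d$; Krylov \cite{Kry} extended this to Morrey classes. We develop a theory of this kind for
\begin{equation}\label{eq}
\d X_t=b(t,X_t)\,\d t+\sigma(X_t)\,\d B_t,\qquad X_0=x\in\R^d,\quad t\in[0,1],
\end{equation}
where $B$ is an $m$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/2,1)$ and the last integral is a Young integral.

\medskip\noindent\textbf{Hypothesis} (A):
\begin{itemize}
\item[(i)] $b$ is Borel and $|b(t,x)|\le C(1+|x|)$;
\item[(ii)] $\sigma:\R^d\to\R^{d\times m}$ is H\"older continuous of order $\gamma\in(1/H-1,1]$;
\item[(iii)] $\sigma(x)\sigma(x)^*$ is invertible for every $x$.
\end{itemize}

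For autonomous drifts, Fan and Zhang \cite{FZ} obtained moment estimates under (i) and (ii), and densities on the set where $\sigma$ is invertible. Their uniqueness result is in law. It requires a differentiable $\sigma$, and $\sigma^{-1}b$ has to be locally H\"older of order greater than $1-\frac1{2H}$.

The general results on pathwise uniqueness for $H>1/2$ are also stated in H\"older spaces. With additive noise, $b\in C^\alpha$ with $\alpha>1-\frac1{2H}$ is sufficient \cite{NO,CG,GG}. Dareiotis and Gerencs\'er \cite{DG} proved the same for elliptic $\sigma\in C^2$. Matsuda and Mayorcas \cite{MM} treated $b=0$ and elliptic $\sigma\in C^\gamma$ with $\gamma>\frac1{2H}$. Hess-Childs and Rowan \cite{HR} showed that the exponent $1-\frac1{2H}$ is sharp for time-dependent drifts, so (A) alone cannot give pathwise uniqueness.

Since this exponent is positive, none of these uniqueness results allows a jump in the drift. Discontinuous drifts have been handled for scalar equations with additive noise: the sign drift in \cite{SM}, and bounded drifts for $H<(1+\sqrt5)/4$ in \cite{WA}. The recent theory for integrable drifts of Butkovsky, L\^e and Matsuda \cite{BLM} concerns $H<1/2$.

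We show that the exponents $1-\frac1{2H}$ and $\frac1{2H}$ are needed only in the mean square sense. A jump across a hypersurface has almost half a derivative in $L^2$, and $1-\frac1{2H}<\frac12$, so jumps in the drift are allowed for every $H<1$. Write $\B(y,r)$ for a ball, and set
\begin{gather*}
\omega_f(y,r)^2=r^{-2d}\int_{\B(y,r)}\int_{\B(y,r)}|f(z)-f(z')|^2\,\d z\,\d z',\\
e(t,y,r)=r^{2/H-2}\,\omega_{b(t,\cdot)}(y,r)^2+\omega_\sigma(y,r)^2 .
\end{gather*}
The quantity $e$ measures how far the coefficients are from constants after zooming in to the space scale $r$ and the time scale $r^{1/H}$.

\medskip\noindent\textbf{Hypothesis} (S): there is $\kappa>0$ such that, for every $R$,
\[
\sup_t\int_{\B(0,R)}e(t,y,r)\,\d y\le C_R\,r^{1/H+\kappa},\qquad 0<r\le1 .
\]
We call a point $x$ \emph{regular} if, for some $\kappa>0$ and $L<\infty$,
\begin{equation}\label{reg}
\sup_t\ \rho^{-d}\int_{\B(x,\rho)}e(t,y,r)\,\d y\le L\,r^\kappa(r/\rho)^{1/H},\qquad 0<r\le\rho\le1 .
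\end{equation}
\noindent\textbf{Hypothesis} (M): \eqref{reg} holds at every $x$, with one $\kappa$ and with $L$ locally bounded in $x$.
\medskip

Clearly (M) implies (S). Our first main result, Theorem \ref{T1}, gives strong existence and pathwise uniqueness from every regular point under (A) and (S). For autonomous drifts, the points that are not regular form a set of Hausdorff codimension at least $1/H$. The second, Theorem \ref{T2}, gives path-by-path uniqueness and a Sobolev flow under (A) and (M). To our knowledge, these are the first results for $H>1/2$ that cover general discontinuous drifts in dimension $d\ge2$, and the first for diffusion coefficients in Sobolev classes.

As in \cite{Le,MM}, we reduce uniqueness to a linear Young equation. Its driver is formally $\int\nabla b(Z)\,\d t+\int\nabla\sigma(Z)\,\d B$, where $Z$ lies between two solutions. Under our hypotheses we cannot control this driver in a H\"older norm of order greater than $1/2$. We split it into frequency blocks and compare each block with the integral of $e$ along the paths. The martingale part of a block is linear in $\sqrt e$ and its predictable part is quadratic in $\sqrt e$. Hence one $L^1$ bound on $e$ controls both, and it gives finite $q$-variation for some $q<2$. The required $L^1$ bound comes from iterating the one-step Gaussian approximation of \cite{FP,Ro,FZ}. We condition one step in the past, as in the shifted stochastic sewing of \cite{Ger}.

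Section 2 collects facts on Young integrals and fractional Brownian motion, and reduces the problem to bounded coefficients. Section 3 treats strong solutions. Section 4 contains moment estimates for the derivative of the flow and their application to path-by-path uniqueness.

\section{Preliminaries}

\subsection{Young integrals}

We write $f_{u,v}=f_v-f_u$. For an interval $I$, $[f]_{\alpha,I}$ is the $\alpha$-H\"older seminorm and $\|f\|_{q,I}$ is the $q$-variation seminorm. Young's inequality states that, for $\alpha+\alpha'>1$,
\[
\Big|\int_u^vf\,\d g-f_ug_{u,v}\Big|\le C[f]_{\alpha,[u,v]}[g]_{\alpha',[u,v]}|v-u|^{\alpha+\alpha'}.
\]
The left side is also at most $C\|f\|_{p,[u,v]}\|g\|_{q,[u,v]}$ when $1/p+1/q>1$; see \cite[Chapter 6]{FV}.

Let $q<2$, and let continuous paths $D,A,E$, with $\|D\|_{2,I}<\infty$, satisfy $\d D=\d A\,D+\d E$ on $I=[u,v]$. Young's inequality gives
\[
\|D\|_{2,I}\le C\|A\|_{q,I}\big(|D_u|+\|D\|_{2,I}\big)+\|E\|_{2,I}.
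\]
So there is $c_0=c_0(q,d)>0$ such that
\begin{equation}\label{lin}
\|A\|_{q,I}\le c_0\quad\Longrightarrow\quad \sup_I|D|\le2|D_u|+2\|E\|_{2,I}.
\end{equation}
A general interval $I$ splits into at most $1+(\|A\|_{q,I}/c_0)^q$ intervals on which \eqref{lin} applies.

For a fixed path of $B$, a \emph{solution} of \eqref{eq} is a path that is $\alpha$-H\"older for some $\alpha$ with $\gamma\alpha+H>1$ and satisfies the integral form of the equation. By Young's inequality it is then H\"older of every order below $H$.

\subsection{Fractional Brownian motion}

We take $B$ on $[0,2]$, enlarging the probability space if necessary, and put $b(t,\cdot)=0$ for $t>1$. As usual, $B$ is an $(\F_t)$-fractional Brownian motion if $B_t=\int_0^tK_H(t,u)\,\d W_u$ for an $(\F_t)$-Brownian motion $W$, where $K_H$ is the standard Volterra kernel. A \emph{weak solution} is a solution adapted to such a filtration. We write $\E_s$ and $\P_s$ for conditioning on $\F_s$.

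We have $K_H(t,u)\ge c(t-u)^{H-1/2}$; see \cite[Section 4]{FZ}. Thus, given $\F_s$, the future of $B$ is Gaussian and
\begin{equation}\label{lnd}
\mathrm{Cov}_s(B_t)\ge c\,(t-s)^{2H}\,\mathrm{Id}.
\end{equation}
Put
\[
\Lambda_0=\sup_{0\le u<v\le2}\frac{|B_{u,v}|}{|v-u|^H\sqrt{\log(3+1/|v-u|)}},\qquad \Gamma_t=\E_t\exp(\Lambda_0).
\]
The variable $\Lambda_0$ is a.s.\ finite, and Fernique's theorem shows that $\Gamma$ is a martingale of $W$, hence continuous. Therefore $\Omega_K=\{\sup_t\Gamma_t<K\}$ increases to an event of probability one. On $\{\Gamma_s\le K\}$, every conditional moment $\E_s\Lambda_0^p$ is bounded by a constant depending on $p$ and $K$.

\begin{lemma}\label{apriori}
Assume (A). A solution on a subinterval of $[0,2]$ with initial value $x$ is bounded by a constant depending only on $|x|$, $\Lambda_0$ and the constants in (i) and (ii). If $b$ and $\sigma$ are bounded, there is a power $\Lambda=(1+\Lambda_0)^c$ such that every solution satisfies, for all $\alpha<H$,
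\begin{equation}\label{ap}
[X]_\alpha+[B]_\alpha\le C_\alpha\Lambda,\qquad |X_{u,v}-\sigma(X_u)B_{u,v}|\le C\Lambda|v-u| .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\alpha_0<H$ with $\alpha_0(1+\gamma)>1$. On an interval $I$, let $S=1+\sup_I|X|$, or $S=1$ if the coefficients are bounded. Young's inequality gives, for $u,v\in I$,
\[
|X_{u,v}-\sigma(X_u)B_{u,v}|\le CS|v-u|+C\Lambda_0[X]_{\alpha_0,I}^\gamma|v-u|^{\alpha_0(1+\gamma)} .
\]
Let $|I|$ be a suitable negative power of $C(1+\Lambda_0)$ and use $z^\gamma\le1+z$. We obtain $[X]_{\alpha_0,I}\le C(1+\Lambda_0)S$, and then $1+|X|$ at most doubles on $I$. Concatenating such intervals proves the first assertion. For bounded coefficients it also bounds $[X]_{\alpha_0}$ by a polynomial in $\Lambda_0$. Inserting this in the display gives \eqref{ap}.
\end{proof}

\subsection{Localization and smoothing}\label{loc}

For $R\ge2$, let $\pi$ fold $\R^d$ onto $[-R,R]^d$ by periodic reflection of each coordinate. The map $\pi$ is $1$-Lipschitz and piecewise isometric. It is at most $2^d$-to-one on unit balls, so $\omega_{f\circ\pi}(y,r)\le2^d\omega_f(\pi y,r)$ for $r\le1$.

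The \emph{folded} coefficients $b(t,\pi\,\cdot)$ and $\sigma\circ\pi$ agree with the original ones on the cube. They satisfy (i) and (ii) uniformly in $R$, they are bounded, and the folded $\sigma\sigma^*$ is uniformly positive. Regular points in the cube remain regular. After folding, (S) becomes
\begin{equation}\label{Sunif}
\sup_{t,x}\int_{\B(x,1)}e(t,y,r)\,\d y\le C r^{1/H+\kappa},
\end{equation}
and (M) holds with a constant $L$. \emph{In the lemmas and propositions below, $b$ and $\sigma$ are folded}, and $\kappa\le1$.

We fix a small $\eps>0$, depending only on $d,H,\gamma,\kappa$, and put
\[
\beta=H-\eps,\qquad \frac1q=\frac12+\eps,\qquad M=\frac{10}{H-1/2}.
\]
We require in particular that $\beta(1+\gamma)>1$ and $2\eps\le H-1/2$. Thus $1/q\le\beta$ and $M(2\beta-1)\ge10$.

Next fix an integer $k_0$ with $\eps Hk_0\ge M+10$ and $(1-H)k_0\ge4$. Choose $\varphi\in C_c^\infty(\B(0,1))$ with integral one and vanishing moments of orders $1,\dots,k_0$. With convolution in space, set
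\[
f^n=f*2^{nd}\varphi(2^n\cdot),\qquad f^\infty=f,\qquad f_0=f^0,\qquad f_j=f^j-f^{j-1}\quad(j\ge1).
\]
Let $j\ge1$ and $h=2^{-j}$. The kernels of $f_j$ and $\nabla f^j$ have mean zero and are supported in $\B(0,2h)$. Hence, if $r\ge4h$ and $|z-y|\le r/2$,
\begin{equation}\label{env}
|\nabla^if_j(z)|+h|\nabla^{i+1}f^j(z)|\le Ch^{-i}(r/h)^d\,\omega_f(y,r),\qquad 0\le i\le3 .
\end{equation}
If $\xi$ is Gaussian with covariance at least $v^2\,\mathrm{Id}$, then
\begin{equation}\label{gauss}
|\E\nabla^if_j(\xi)|\le C\|f\|_\infty h^{-i}(h/v)^{k_0},\qquad 0\le i\le2 .
\end{equation}
To see this, write $\xi$ as the sum of an $N(0,v^2\mathrm{Id})$ variable and an independent one. Expand the density of the former by Taylor's formula to order $k_0$, and use the vanishing moments.

We have $\|\sigma^n-\sigma\|_\infty\le C2^{-n\gamma}$. So there are $n_0$, $\delta_0\in(0,1)$ and a compact set $\A$ of matrices of rank $d$ such that
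\begin{equation}\label{ell}
\theta\sigma^n(y)+(1-\theta)\sigma^{n'}(y')\in\A\quad\text{if }\theta\in[0,1],\ n,n'\ge n_0,\ |y-y'|\le2\delta_0 .
\end{equation}
We denote by $(\mathrm E_n)$ the equation with coefficients $(b^n,\sigma^n)$. The bounds \eqref{ap} hold for it uniformly in $n\le\infty$. For $n<\infty$ it has a unique solution $\Phi^n_{s,t}(x)$ starting from $x$ at time $s$. This solution is adapted to $B$, differentiable in $x$, and has the flow property \cite{NR,FV}.

\section{Strong solutions of fractional SDEs}

\begin{theorem}\label{T1}
Assume (A) and (S), and let $x$ be regular. Then \eqref{eq} has a solution adapted to the augmented filtration of $B$. Every weak solution starting from $x$ coincides with it almost surely.
\end{theorem}

\begin{corollary}\label{C1}
Assume (A), and let $b$ be independent of time. Suppose that $\sigma\in W^{s',2}_{loc}$ for some $s'>\frac1{2H}$, and that
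\[
b\in W^{s,2}_{loc}\ \text{ for some }s>1-\tfrac1{2H},\qquad\text{or}\qquad b\in BV_{loc}.
\]
If $d=1$, the conclusion of Theorem \ref{T1} holds for every $x$. If $d\ge2$, it holds for every $x$ outside a set of zero $(d-1/H)$-dimensional Hausdorff measure.
\end{corollary}

\begin{remark}
No condition is imposed on the divergence or the monotonicity of $b$. Functions in $C^\alpha$ belong to $W^{s,2}_{loc}$ for $s<\alpha$. The examples of \cite{HR} therefore show that the exponent for $b$ in (S) cannot be lowered. We do not address the endpoint exponents, the sharpness of $\frac1{2H}$, or locally unbounded drifts.
\end{remark}

We begin with an averaging estimate that holds for all solutions, adapted or not. Let $\C_K$ be the random set of paths $U$, defined on subintervals of $[0,1]$, such that $|U|\le K$ and, for each $u$, some $a_u\in\A$ satisfies
\[
|U_{u,v}-a_uB_{u,v}|\le K|v-u|\qquad\text{for all }v\ge u.
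\]
By \eqref{ap}, solutions of $(\mathrm E_n)$ with $n_0\le n\le\infty$ and bounded initial values belong to a common $\C_K$.

\begin{lemma}\label{avg}
Let $\varrho=(1/H-1)/6$. Almost surely, for every $K$ there is a finite random constant $\Xi$ such that, for all $U\in\C_K$, $u<v$ and $1\le i<n\le\infty$,
\begin{equation}\label{avg1}
\Big|\int_u^v(b^n-b^i)(w,U_w)\,\d w\Big|\le\Xi\,2^{-i\varrho}(v-u+2^{-i}).
\end{equation}
On the same event, a uniform limit of solutions of $(\mathrm E_n)$, $n\to\infty$, solves $(\mathrm E_\infty)$.
\end{lemma}

\begin{proof}
(1) Let $f(t,y)$ be Borel with $|f|\le1$. We show that there is $\Xi(f)$, with $\E\,\Xi(f)\le C_K$, such that
\begin{equation}\label{avg2}
\Big|\int_u^vf_j(w,U_w)\,\d w\Big|\le\Xi(f)\,2^{-j\varrho}(v-u+2^{-j}),\qquad j\ge1,\ U\in\C_K .
\end{equation}
Put $h=2^{-j}$ and $\alpha=1/H-1$. Let $\ell'\ge\ell''$ be powers of $2$ comparable to $h^{1+\alpha/4}$ and $h^{1+3\alpha/4}$. For a dyadic interval $I=[u,u+\ell']$ set
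\[
F_I(y,a)=\int_If_j(w,y+aB_{u,w})\,\d w,\qquad |y|\le K,\ a\in\A .
\]
Cut $I$ into pieces of length $\ell''$, each of which contributes at most $C\ell''$. Condition each piece but the first on the starting time of the preceding piece. By \eqref{lnd} and \eqref{gauss}, its conditional mean is at most $C\ell''h^{k_0(1-H)/4}\le C\ell''h$. After centring, the even pieces are martingale differences, and so are the odd ones. Burkholder's inequality gives $\|F_I(y,a)\|_{L^p}\le C_p\ell'h^{\alpha/4}$ for every $p$.

The function $F_I$ has Lipschitz constant at most $C\ell'\Lambda/h$. Take the maximum over $I$ and over an $h^2$-net of the pairs $(y,a)$. The number of terms is polynomial in $1/h$, so a large $p$ yields
\[
\E\sup_{I,y,a}|F_I(y,a)|\le C_K\ell'h^{\alpha/5}.
\]
If $U\in\C_K$ is defined on $I$, then $\int_If_j(w,U_w)\,\d w$ differs from $F_I(U_u,a_u)$ by at most $CK\ell'^2/h\le CK\ell'h^{\alpha/4}$. A general interval consists of such dyadic intervals and two end pieces, which contribute at most $Ch^{1+\alpha/4}$. This proves \eqref{avg2} for one $j$, with $\alpha/5$ in place of $\varrho$ and a factor $\Xi_j$ of bounded mean. Take $\Xi(f)=\sum_j2^{-j\alpha/30}\Xi_j$. Summing \eqref{avg2} over $j$ proves \eqref{avg1} for $n<\infty$.

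(2) For $n=\infty$ we use Davie's open set argument \cite{Dav}. The set $N\subset[0,1]\times\R^d$ on which $b^n$ does not converge to $b$ is Lebesgue null. Take an open set $O\supset N$ of measure at most $2^{-n(d+1)}$, and continuous functions $0\le f^{(k)}\uparrow\1_O$. Decompose $f^{(k)}$ into its smoothing at level $n$ and its higher blocks. By \eqref{avg2}, for all $U\in\C_K$,
\[
\int\1_N(w,U_w)\,\d w\le C2^{-n}+C2^{-n\varrho}\liminf_k\Xi(f^{(k)}).
\]
By Fatou's lemma, the mean of the right side is summable in $n$. So almost surely no path in $\C_K$ spends positive time in $N$. Dominated convergence gives \eqref{avg1} for $n=\infty$.

(3) Let solutions $U^n$ of $(\mathrm E_n)$ converge uniformly to $U$. By \eqref{ap}, they converge in every H\"older norm of order below $H$, so the Young integrals converge. All these paths belong to some $\C_K$. For the drift, replace $b^n$ and $b$ by $b^i$ using \eqref{avg1}, let $n\to\infty$, and then let $i\to\infty$.
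\end{proof}

The next three statements share the following setting. Let $s\in[0,1]$, let $s\le\tau\le\tau'\le s+1$ be stopping times, and let $n_1,n_2\in[n_0,\infty]$. Let $X^1,X^2$ be adapted processes such that:
\begin{itemize}
\item[(P1)] on $[s,\tau']$, $X^i$ solves $(\mathrm E_{n_i})$ for $i=1,2$, and $|X^1-X^2|\le2\delta_0$;
\item[(P2)] if $\tau'<s+1$, then $|X^1_{\tau,\tau'}|+|X^2_{\tau,\tau'}|\ge\delta_0$;
\item[(P3)] $X^1_s=X^2_s$, and \eqref{reg} holds at this point with fixed $L$ and $\kappa$.
\end{itemize}
We assume \eqref{Sunif}, and put $Z=\theta X^1+(1-\theta)X^2$ with $\theta\in[0,1]$. All conditional estimates are asserted on $\{\Gamma_s\le K\}$. Their constants may depend on $K$ and $L$, but not on $s$, $\theta$, $n_1$, $n_2$ or the processes.

By \eqref{ap} and \eqref{ell}, there is an adapted $\A$-valued process $a$ such that, on $[s,\tau']$,
\begin{equation}\label{Zctrl}
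[Z]_\alpha\le C_\alpha\Lambda\quad(\alpha<H),\qquad|Z_{u,v}-a_uB_{u,v}|\le C\Lambda|v-u| .
\end{equation}

\begin{lemma}\label{energy}
For $0<r\le1/2$,
\[
\E_s\int_s^{\tau'}e(t,Z_t,r)\,\d t\le Cr^{1/H+\kappa/2}.
\]
\end{lemma}

\begin{proof}
Fix $t\in[s,s+1]$ and put $\rho=r\vee(t-s)^H$. We first prove that, for every $\eta>0$ and $y\in\R^d$,
\begin{equation}\label{ball}
\P_s(t\le\tau',\ |Z_t-y|\le r)\le C_\eta r^{-\eta}(r/\rho)^d .
\end{equation}
We may assume $r<(t-s)^H$. Choose an integer $N$ with $dH^N\le\eta/2$, and then a small $\eta'>0$ with $3\eta'dN\le\eta/2$. Starting from $r_0=r$ and $t_0=t$, define
\[
u_i=r_{i-1}\wedge\frac{t-s}N,\qquad r_i=u_i^H,\qquad t_i=t_{i-1}-u_i,\qquad 1\le i\le N .
\]
Then $t_N\ge s$, $r_i\ge cr_{i-1}$ and $r_N\ge cr^{H^N}\rho$.

Let $G=\{\Lambda\le r^{-\eta'}\}$. Its complement has conditional probability smaller than any power of $r$, up to a constant. On $G\cap\{t_{i-1}\le\tau'\}$, \eqref{Zctrl} with $\alpha=H-\eta'$ gives
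\[
|Z_{t_i,t_{i-1}}|\le Cr^{-3\eta'}r_i,\qquad|Z_{t_i,t_{i-1}}-a_{t_i}B_{t_i,t_{i-1}}|\le Cr^{-\eta'}r_{i-1}.
\]
Set $S_i=\{t_i\le\tau',\ |Z_{t_i}-y|\le C_ir^{-3\eta'}r_i\}$, with $C_0=1$ and suitable increasing constants $C_i$. Then
\[
S_{i-1}\cap G\subset S_i\cap\big\{|Z_{t_i}+a_{t_i}B_{t_i,t_{i-1}}-y|\le Cr^{-3\eta'}r_{i-1}\big\}.
\]
Conditioning on $\F_{t_i}$ and using \eqref{lnd}, we get
\[
\P_s(S_{i-1})\le C(r^{-3\eta'}r_{i-1}/r_i)^d\,\P_s(S_i)+\P_s(G^c).
\]
Iterating $N$ times proves \eqref{ball}.

Now $e(t,z,r)\le Cr^{-d}\int_{\B(z,r)}e(t,y,2r)\,\d y$. On $\{\Lambda\le r^{-\eta},\,t\le\tau'\}$, the ball $\B(Z_t,r)$ lies in $\B(Z_s,\rho')$ with $\rho'=C\rho r^{-3\eta}$. As $e$ is bounded, \eqref{ball} gives
\begin{align*}
\E_s\big[e(t,Z_t,r)\1_{t\le\tau'}\big]&\le Cr^{-\eta}\rho^{-d}\int_{\B(Z_s,\rho')}e(t,y,2r)\,\d y+Cr^3\\
&\le Cr^{\kappa-(3d+1)\eta}(r/\rho)^{1/H}.
\end{align*}
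The last step uses (P3) if $\rho'\le1$ and \eqref{Sunif} otherwise. Finally, $\int_s^{s+1}\rho^{-1/H}\d t\le C\log(1/r)$, and we take $\eta$ small.
\end{proof}

We now fix the scales attached to the $j$th block:
\[
h=h_j=2^{-j},\qquad\bar h=h^{1-5\eps},\qquad G_j=\{\Lambda\le h^{-\eps}\}.
\]
Let $\ell=\ell_j$ be the largest power of $2$ not exceeding $h^{1/H-\eps}$, and put
\[
t_k=s+k\ell,\qquad I_k=[t_k,t_{k+1}],\qquad J_k=I_{k-1}\cup I_k ,
\]
for those $k$ for which the intervals lie in $[s,s+1]$. We write $P\preceq Q$ if $P\le Ch^{-c_*\eps}Q$, where $c_*$ depends only on $d$ and $H$. For example, $\ell^\beta\le h^{1-3\eps}\preceq h$.

Take $j_0\ge n_0$ so large that the following holds for $j\ge j_0$. We have $h\le\bar h/4$ and $\bar h\le\delta_0/2$. On $G_j$, each path considered below, all of which satisfy $[U]_\beta\le C\Lambda$, moves by at most $\bar h/10$ in time $2\ell$. Then (P2) gives
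\begin{equation}\label{inside}
J_k\subset[s,\tau']\qquad\text{on }G_j\cap\{t_{k-1}<\tau\}.
\end{equation}
For $U\in\{X^1,X^2,Z\}$, define
\begin{align*}
\En_j(I,U)&=h^{-1/H}\int_Ie(u,U_u,\bar h)\,\d u,\\
V^j_t(U)&=\int_s^tb_j(u,U_u)\,\d u+\int_s^t\sigma_j(U_u)\,\d B_u,\\
A^j_t(U)&=\int_s^t\nabla b_j(u,U_u)\,\d u+\int_s^t\nabla\sigma_j(U_u)\,\d B_u .
\end{align*}
Here $A^j$ is a $d\times d$ matrix; its last term is summed over the columns of $\sigma$. Lemma \ref{energy}, with $\theta=0,1$ included, gives
\begin{equation}\label{Emean}
\E_s\,\En_j([s,\tau'],U)\preceq h^{\kappa/2}.
\end{equation}
Young's inequality also gives the crude bound, valid on all of $\Omega$ and for every $j\ge0$,
\begin{equation}\label{crude}
\|A^j(U)\|_{q,[u,v]}\le C4^j\Lambda^2(v-u)^\beta .
\end{equation}
By \eqref{crude}, terms restricted to $G_j^c$ will have conditional moments smaller than any power of $h$. We call such terms negligible.

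\begin{lemma}\label{local}
Let $j\ge j_0$. On $G_j$, for every $I_k\subset[s,\tau']$ and every union $J\subset[s,\tau']$ of consecutive intervals $I_k$,
\begin{align}
\|A^j(U)\|_{q,I_k}&\preceq\En_j(I_k,U)^{1/2},\label{locA}\\
[V^j(U)]_{1/2,J}&\preceq h^{1-\frac1{2H}}\,\En_j(J,U)^{1/2}.\label{locV}
\end{align}
\end{lemma}

\begin{proof}
Let $I$ be $I_k$ or $J_k$, and write $\En=\En_j(I,U)$. Let $m_i(f,u)$ be the supremum of $|\nabla^if_j|+h|\nabla^{i+1}f^j|$ over the convex hull of the $\bar h/4$-neighbourhood of $U(I)$, with $f$ taken at time $u$. This set lies in $\B(U_u,\bar h/2)$ for every $u\in I$. So \eqref{env} gives $m_i(f,u)\preceq h^{-i}\omega_f(U_u,\bar h)$. Integrating the square over $I$, and noting that $m_i(\sigma)$ does not depend on $u$, we find
\begin{equation}\label{mi}
\int_Im_i(b,u)^2\,\d u\preceq h^{2-\frac1H-2i}\,\En,\qquad m_i(\sigma)\preceq h^{-i}\,\En^{1/2},\qquad0\le i\le3 .
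\end{equation}
For $i=0,1$, Young's inequality now yields
\[
\Big[\int\nabla^i\sigma_j(U)\,\d B\Big]_{\beta,I}\le C\Lambda\big(m_i(\sigma)+m_{i+1}(\sigma)\Lambda\ell^\beta\big)\preceq h^{-i}\,\En^{1/2}.
\]
For \eqref{locA}, multiply this by $\ell^\beta\preceq h$, and bound the variation of the drift term by $\ell^{1/2}\|m_1(b)\|_{L^2(I)}$. For \eqref{locV} on a single interval, multiply by $\ell^{\beta-1/2}\preceq h^{1-1/(2H)}$, and bound the $1/2$-H\"older seminorm of the drift term by $\|m_0(b)\|_{L^2(I)}$. The Cauchy--Schwarz inequality and the additivity of $\En_j$ extend \eqref{locV} to unions.
\end{proof}

The following estimate is the main step.

\begin{proposition}\label{key}
For all integers $0\le j\le n_1\wedge n_2$,
\[
\E_s\|A^j(Z)\|_{q,[s,\tau]}\le C2^{-j\kappa/8}.
\]
\end{proposition}

\begin{proof}
By \eqref{crude} we may assume $j\ge j_0$. For $k\ge1$, put
\[
\xi_k=\1_{t_{k-1}<\tau}\,A^j_{t_k\wedge\tau',\,t_{k+1}\wedge\tau'}(Z).
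\]
By \eqref{inside}, \eqref{locA} and \eqref{Emean}, the part on $G_j^c$ being negligible,
\begin{equation}\label{sq}
\E_s\sum_k|\xi_k|^2\preceq h^{\kappa/2}.
\end{equation}
In steps (1) to (3) we prove that
\begin{equation}\label{pred}
\E_s\sum_k|\E_{t_{k-1}}\xi_k|\preceq h^{\kappa/2}.
\end{equation}

(1) \emph{Freezing the coefficients.} Fix $k$, write $w=t_{k-1}$, and suppose that $w<\tau$. For $X\in\{X^1,X^2\}$ and $u\in J_k$, set
\[
\bar X_u=X_w+\int_w^ub^j(v,X_w)\,\d v+\sigma^j(X_w)B_{w,u},
\]
and let $\bar Z=\theta\bar X^1+(1-\theta)\bar X^2$. If $X$ solves $(\mathrm E_n)$, then on $G_j$
\begin{align*}
X_u-\bar X_u={}&\int_w^u\big(b^j(v,X_v)-b^j(v,X_w)\big)\d v+\int_w^u\big(\sigma^j(X_v)-\sigma^j(X_w)\big)\d B_v\\
&+\sum_{j<i\le n}V^i_{w,u}(X).
\end{align*}
For $n=\infty$, the series converges by Lemma \ref{avg} and Young's inequality.

The first two integrands are $\preceq m_0(b,v)$ and $\preceq m_0(\sigma)$, and the gradient of $\sigma^j$ is at most $m_0(\sigma)/h$ near $X(J_k)$. So the proof of \eqref{locV} applies to these two terms. For $i>j$ we have $G_j\subset G_i$, and $J_k$ is a union of intervals of level $i$. Therefore
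\[
[X-\bar X]_{1/2,J_k}\le C\sum_{i\ge j}h_i^{1-\frac1{2H}-c_*\eps}\,\En_i(J_k,X)^{1/2}.
\]
Define $N_k=h^{-1}\ell^{1/2}[Z-\bar Z]_{1/2,J_k}$ on $G_j\cap\{w<\tau\}$, and $N_k=0$ elsewhere. The intervals $J_k$ overlap at most twice. Minkowski's inequality and \eqref{Emean} give
\begin{equation}\label{Nk}
\Big(\E_s\sum_kN_k^2\Big)^{1/2}\preceq h^{\frac1{2H}-1}\sum_{i\ge j}h_i^{1-\frac1{2H}+\frac\kappa4-c_*\eps}\preceq h^{\kappa/4}.
\end{equation}

(2) \emph{The error is quadratic.} Put
\[
\bar\xi_k=\1_{w<\tau}\Big(\int_{I_k}\nabla b_j(u,\bar Z_u)\,\d u+\int_{I_k}\nabla\sigma_j(\bar Z_u)\,\d B_u\Big).
\]
We work on $G_j\cap\{w<\tau\}$ and use \eqref{mi} with $U=Z$, $I=I_k$ and $\En=\En_j(I_k,Z)$. On $J_k$ we have both $|Z-\bar Z|\le\bar h/5$ and $|Z-\bar Z|\le ChN_k$. The drift terms of $\xi_k$ and $\bar\xi_k$ thus differ by at most
\[
ChN_k\,\ell^{1/2}\|m_2(b)\|_{L^2(I_k)}\preceq N_k\,\En^{1/2}.
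\]
For the other terms, write
\[
F=\nabla\sigma_j(Z)-\nabla\sigma_j(\bar Z)=Q\,(Z-\bar Z),\qquad Q=\int_0^1\nabla^2\sigma_j\big(\bar Z+\lambda(Z-\bar Z)\big)\,\d\lambda .
\]
Then
\[
\sup_{I_k}|Q|+\ell^{1/2}[Q]_{1/2,I_k}\le m_2(\sigma)+Cm_3(\sigma)\Lambda\ell^\beta\preceq h^{-2}\En^{1/2},
\]
so that $\sup_{I_k}|F|+\ell^{1/2}[F]_{1/2,I_k}\preceq h^{-1}N_k\En^{1/2}$. Since $\beta+1/2>1$, Young's inequality gives $|\int_{I_k}F\,\d B|\preceq N_k\En^{1/2}$.

We have shown that $|\xi_k-\bar\xi_k|\preceq N_k\,\En_j(I_k,Z)^{1/2}$ on $G_j$. By \eqref{Emean}, \eqref{Nk} and the Cauchy--Schwarz inequality,
\[
\E_s\sum_k|\xi_k-\bar\xi_k|\preceq h^{\kappa/2},
\]
the part on $G_j^c$ again being negligible.

(3) \emph{The frozen term is almost centred.} Given $\F_w$, the pair $(\bar Z,B)$ is Gaussian. By \eqref{lnd} and \eqref{ell}, $\bar Z_u$ has covariance at least $c\ell^{2H}\mathrm{Id}$ for $u\in I_k$. Since $h/\ell^H\le Ch^{\eps H}$, \eqref{gauss} shows that
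\[
|\E_w\nabla b_j(u,\bar Z_u)|+|\E_w\nabla\sigma_j(\bar Z_u)|+|\E_w\nabla^2\sigma_j(\bar Z_u)|\le Ch^{M+8}.
\]
For a component $g$ of $\nabla\sigma_j$ and $v>u$, Gaussian integration by parts gives
\[
\E_w[g(\bar Z_u)B_{u,v}]=\E_wg(\bar Z_u)\,\E_wB_{u,v}+\E_w\nabla g(\bar Z_u)\cdot\mathrm{Cov}_w(\bar Z_u,B_{u,v}).
\]
This is at most $Ch^{M+8}\E_w\Lambda$ in absolute value.

Replace the Young integral in $\bar\xi_k$ by a Riemann sum of mesh comparable to $h^M$. Over all $k$, the errors add up to at most $C\Lambda^2h^{-2}h^{M(2\beta-1)}\le C\Lambda^2h^8$, and there are at most $Ch^{-M}$ summands. Hence $\E_s\sum_k|\E_{t_{k-1}}\bar\xi_k|\le Ch^8$. Together with step (2), this proves \eqref{pred}.

(4) \emph{The $q$-variation.} Let $\mu_k=\xi_k-\E_{t_{k-1}}\xi_k$. The even terms are orthogonal under $\P_s$, and so are the odd terms. For a block $\mathcal I$ of consecutive indices, the sum $\mu(\mathcal I)=\sum_{k\in\mathcal I}\mu_k$ therefore satisfies
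\[
\E_s|\mu(\mathcal I)|^2\le2\sum_{k\in\mathcal I}\E_s|\xi_k|^2 .
\]
Every block is a disjoint union of dyadic blocks, at most two of each length. There are at most $1/\ell$ dyadic blocks of a given length, and $1/q-1/2=\eps$. So the $q$-variation of the partial sums of $(\mu_k)$ is at most
\[
2\sum_{i=0}^{\log_2(1/\ell)}\Big(\sum_{|\mathcal I|=2^i}|\mu(\mathcal I)|^q\Big)^{1/q}\le2\ell^{-\eps}\sum_{i=0}^{\log_2(1/\ell)}\Big(\sum_{|\mathcal I|=2^i}|\mu(\mathcal I)|^2\Big)^{1/2},
\]
where the inner sums run over dyadic blocks. By \eqref{sq}, its conditional mean is $\preceq h^{\kappa/4}$. By \eqref{pred}, the same bound holds for the partial sums of $(\xi_k)$. These control $A^j(Z)$ at the grid points in $[t_1,\tau]$.

The first interval and the increments inside the intervals add at most
\[
C\Big(\sum_{k\ge0}\|A^j(Z)\|^q_{q,I_k\cap[s,\tau]}\Big)^{1/q}.
\]
On $G_j$ this is $\preceq\En_j([s,\tau'],Z)^{1/2}$, by H\"older's inequality, \eqref{inside} and \eqref{locA}. On $G_j^c$ it is negligible. Altogether, $\E_s\|A^j(Z)\|_{q,[s,\tau]}\preceq h^{\kappa/4}$, and it remains to choose $\eps$ with $c_*\eps\le\kappa/8$.
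\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fold the coefficients with $R>|x|+2$, and let $X^n=\Phi^n_{0,\cdot}(x)$ with $n\ge j_0$. We compare $X^n$ with a process $Y$ of one of two kinds:
\begin{itemize}
\item $Y=X^{n'}$ with $n\le n'<\infty$. We then put $\zeta=\zeta'=1$.
\item $Y$ is a weak solution from $x$ of an equation whose coefficients agree with the original ones on $[-R,R]^d$. We then put $n'=\infty$, and let $\zeta$ and $\zeta'$ be the exit times of $Y$ from $(-R+1,R-1)^d$ and $(-R,R)^d$, capped at $1$.
\end{itemize}
Let $D=Y-X^n$ and
\[
\tau=\zeta\wedge\inf\{t:|D_t|\ge\delta_0\},\qquad\tau'=\zeta'\wedge\inf\{t:|D_t|\ge2\delta_0\}.
\]
Then (P1)--(P3) hold with $s=0$, and $\Gamma_0$ is a constant. By the mean value formula, $\d D=\d A\,D+\d E$ on $[0,\tau]$, where
\[
A=\sum_{j\le n}\int_0^1A^j\big(\theta Y+(1-\theta)X^n\big)\,\d\theta,\qquad E=\sum_{n<i\le n'}V^i(Y).
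\]
Proposition \ref{key} gives $\E\|A\|_{q,[0,\tau]}\le C$, uniformly in $n$ and $Y$. By \eqref{inside}, \eqref{locV} and \eqref{Emean},
\[
\E\big[\|E\|_{2,[0,\tau]}\1_{G_n}\big]\le C\sum_{i>n}h_i^{1-\frac1{2H}}\longrightarrow0 ,
\]
and $\P(G_n)\to1$. Iterating \eqref{lin}, we get
\[
\sup_{[0,\tau]}|D|\le C\exp\big(C\|A\|^q_{q,[0,\tau]}\big)\|E\|_{2,[0,\tau]}\longrightarrow0
\]
in probability, uniformly in $Y$. In particular $\P(\tau<\zeta)\to0$, so $\sup_{[0,\zeta]}|D|\to0$ in probability.

The first kind of $Y$ shows that $(X^n)$ is Cauchy in probability for the uniform norm. Its limit $X^{(R)}$ is adapted to $B$, and it solves the folded equation by Lemma \ref{avg}. The second kind shows that every weak solution of \eqref{eq}, and also $X^{(R')}$ for $R'>R$, agrees with $X^{(R)}$ until it leaves $(-R+1,R-1)^d$. By Lemma \ref{apriori}, all these processes obey one pathwise bound, independent of $R$. Letting $R\to\infty$ proves both assertions.
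\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The usual estimates for translations, and Jensen's inequality, give the following bounds for $r\le\rho$. If $f\in W^{s,p}$ with $0<s\le1$ and $2\le p\le\infty$, then
\begin{equation}\label{sob}
\int_{\B(x,\rho)}\omega_f(y,r)^2\,\d y\le C\|f\|_{W^{s,p}}^2\,r^{2s}\rho^{d-2d/p}.
\end{equation}
If $f\in BV\cap L^\infty$, then
\begin{equation}\label{bv}
\int_{\B(x,\rho)}\omega_f(y,r)^2\,\d y\le C\|f\|_\infty\,r\,|Df|(\B(x,4\rho)).
\end{equation}
Applied locally, they prove (S); for a $BV$ drift, use $2/H-1>1/H$. Hence the measure
\[
\nu(\d y)=\sum_{j\ge0}2^{j(1/H+\kappa/2)}e(y,2^{-j})\,\d y
\]
is locally finite. We have $e(y,r)\le Ce(y,2^{-j})$ when $r\le2^{-j}<2r$. So $x$ is regular whenever $\sup_{\rho\le1}\rho^{1/H-d}\nu(\B(x,\rho))<\infty$. For $d=1$ this always holds. For $d\ge2$ it fails only on a set of zero $(d-1/H)$-dimensional Hausdorff measure, by the density theorem \cite[Theorem 6.9]{Mat}.
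\end{proof}

\section{Moment estimates and flows for fractional SDEs}

\begin{theorem}\label{T2}
Assume (A) and (M). There is an event of probability one on which the following holds. For all $0\le s\le t\le1$ and $x\in\R^d$, equation \eqref{eq} has exactly one solution on $[s,t]$ with value $x$ at time $s$. Its value $\Phi_{s,t}(x)$ at time $t$ is continuous in $(s,t,x)$, and the maps $\Phi_{s,t}$ form a flow of homeomorphisms of $\R^d$.

Moreover, for each $s\le t$, almost surely $\Phi_{s,t}$ and its inverse belong to $W^{1,p}_{loc}$ for every $p<\infty$.
\end{theorem}

\begin{corollary}\label{C2}
Assume (A). Let $\sigma\in W^{s',p'}_{loc}$ with $2\le p'\le\infty$ and $\max\{\frac1{2H},\frac d{p'}\}<s'\le1$. Suppose that, uniformly in $t$, the drift satisfies one of the following:
\begin{itemize}
\item[(a)] $b(t,\cdot)\in W^{s,p}_{loc}$, where $2\le p\le\infty$, $1-\frac1{2H}<s\le1$ and $s-\frac dp>1-\frac1H$;
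\item[(b)] $b(t,\cdot)\in BV_{loc}$, and $|Db(t,\cdot)|(\B(x,\rho))\le C\rho^{d-a}$ for $\rho\le1$, locally uniformly in $x$, with some $a<2/H-1$.
\end{itemize}
Then the conclusions of Theorem \ref{T2} hold.
\end{corollary}

\begin{remark}
Condition (b) holds with $a=1$ for a drift that is Lipschitz on each of finitely many Lipschitz domains partitioning $\R^d$, with arbitrary jumps between them. As $H\downarrow1/2$, the conditions on the exponents of $\sigma$ and in (a) approach $\nabla\sigma\in L^{p'}$ and $b\in L^p$ with $p,p'>d$, as in \cite{KR,Zh}.

The case $p=p'=\infty$ contains the uniqueness statements for $H>1/2$ in \cite{DG,MM} and the one in \cite{FZ}. For $H>1/2$ it also answers three questions raised in \cite{MM}, on path-by-path uniqueness, irregular drifts and flows.
\end{remark}

We first bound the derivative of the approximating flows. The partition used below is the greedy partition of \cite{CLL}, and the way a conditional first moment is turned into exponential moments is that of the John--Nirenberg inequality; compare \cite{Le2}.

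\begin{lemma}\label{moment}
Under (M), for all $K$ and $p\ge1$,
\[
\sup_{n_0\le n<\infty}\ \sup_{u\in[0,1]}\ \sup_{x\in\R^d}\ \E\Big[\sup_{t\in[u,1]}|\nabla\Phi^n_{u,t}(x)|^p\,\1_{\Omega_K}\Big]<\infty .
\]
\end{lemma}

\begin{proof}
Let $X=\Phi^n_{u,\cdot}(x)$. Its derivative $J$ in $x$ solves $\d J=\d A\,J$ with $A=\sum_{j\le n}A^j(X)$. For $s\in[u,1]$, apply Proposition \ref{key} with $X^1=X^2=X$ and $\tau=\tau'=s+1$. Together with \eqref{crude}, it shows that on $\{\Gamma_s\le K\}$, for $\delta\le1$,
\[
\E_s\|A\|_{q,[s,s+\delta]}\le\vartheta(\delta):=C\sum_{j\ge0}\min\{2^{-j\kappa/8},\,4^j\delta^\beta\}.
\]
Note that $\vartheta(\delta)\to0$ as $\delta\to0$. The bound extends to stopping times $s$ with values in $[u,1]$, on the event $\{\Gamma_s<K\}$. For this, approximate $s$ from above by dyadic stopping times, and use the continuity of $\Gamma$ and Fatou's lemma.

Put $\tau_0=u$ and $\tau_{k+1}=2\wedge\inf\{t\ge\tau_k:\|A\|_{q,[\tau_k,t]}\ge c_0\}$. By \eqref{lin}, $|J_t|\le C2^k$ for $t\le\tau_{k+1}$. On $\{\tau_k\le1,\ \Gamma_{\tau_k}<K\}$, Markov's inequality gives
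\[
\E_{\tau_k}\exp\big(-\lambda(\tau_{k+1}-\tau_k)\big)\le\vartheta(\delta)/c_0+\exp(-\lambda\delta).
\]
Choose $\delta$ and then $\lambda$ so that the right side is at most $2^{-p-1}$. Successive conditioning yields $\P(\{\tau_k\le1\}\cap\Omega_K)\le\exp(\lambda)\,2^{-(p+1)k}$. Multiply by $2^{pk}$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{apriori}, the solutions starting in a bounded set stay in a cube. It therefore suffices to treat the folded equation for each integer $R$. For uniqueness we follow the telescoping method of Shaposhnikov \cite{Sh}.

(1) For $k\ge1$, let $\delta=2^{-k}$, $n=\lceil k/\gamma\rceil+n_0$ and $\mathcal D_k=\delta\mathbb Z\cap[0,1]$. Let $p>d$ and let $O$ be a ball. By Lemma \ref{moment} and Morrey's inequality, the $(1-d/p)$-H\"older seminorm of $\Phi^n_{u,v}$ on $O$ has a bounded $p$th moment on $\Omega_K$. Markov's inequality and the Borel--Cantelli lemma then show that almost surely, for all balls $O$ and all integers $p>d$,
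\begin{equation}\label{hol}
\max_{u\le v\in\mathcal D_k}[\Phi^n_{u,v}]_{1-d/p,\,O}\le\delta^{-3/p}\qquad\text{for all large }k .
\end{equation}
Fix a sample point at which \eqref{hol} and Lemma \ref{avg} hold. Constants may now depend on it.

(2) Let $Y$ be any solution on $[s,t]$. We claim that there is $\chi>1$ such that, whenever $[w,w+\delta]\subset[s,t]$,
\begin{equation}\label{step}
|Y_{w+\delta}-\Phi^n_{w,w+\delta}(Y_w)|\le C\delta^\chi .
\end{equation}
Put $X=\Phi^n_{w,\cdot}(Y_w)$. Since $\|\sigma-\sigma^n\|_\infty\le C\delta$, \eqref{ap} gives $|X-Y|\le C\delta$ on $[w,w+\delta]$. The Young integrals in the equations for $X$ and $Y$ differ by at most $C\delta^{\beta(1+\gamma)}+C\delta^{1+\beta}$.

For the drifts, choose $i$ with $2^{-i}$ comparable to $\delta^{1-\varrho/4}$. By \eqref{avg1}, replacing $b$ and $b^n$ by $b^i$ costs at most $C2^{-i(1+\varrho)}\le C\delta^{1+\varrho/2}$. The integrals of $b^i$ along $X$ and $Y$ differ by at most $C2^i\delta^2\le C\delta^{1+\varrho/4}$. This proves \eqref{step}.

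(3) Let $v\in(s,t]$ be dyadic, and let $u$ be the first point of $\mathcal D_k$ in $[s,t]$. For large $k$, the flow property gives
\[
Y_v-\Phi^n_{u,v}(Y_u)=\sum_{w\in\mathcal D_k\cap[u,v)}\Big(\Phi^n_{w+\delta,v}(Y_{w+\delta})-\Phi^n_{w+\delta,v}\big(\Phi^n_{w,w+\delta}(Y_w)\big)\Big).
\]
If $Y'$ is another solution with $Y'_s=Y_s$, then $|Y_u-Y'_u|\le C\delta^\beta$. Apply the identity to $Y$ and $Y'$, and use \eqref{hol} and \eqref{step}:
\[
|Y_v-Y'_v|\le C\delta^{-3/p}\big(\delta^{\chi(1-d/p)-1}+\delta^{\beta(1-d/p)}\big).
\]
For large $p$, the right side tends to $0$ as $k\to\infty$. Hence $Y=Y'$.

(4) Let $(s_n,x_n)\to(s,x)$. By \eqref{ap}, the paths $\Phi^n_{s_n,\cdot}(x_n)$, extended as constants before time $s_n$, are relatively compact. By Lemma \ref{avg}, each limit point solves the equation from $(s,x)$. This gives existence. By uniqueness, $\Phi^n\to\Phi$ locally uniformly in $(s,t,x)$, so $\Phi$ is continuous and has the flow property. Lemma \ref{moment}, weak lower semicontinuity and Fatou's lemma show that $\Phi_{s,t}\in W^{1,p}_{loc}$ almost surely.

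Finally, $t\mapsto B_{1-t}-B_1$ is a fractional Brownian motion, and the coefficients $(-b(1-t,\cdot),\sigma)$ satisfy the same hypotheses. Reversing time maps the solutions of one equation onto those of the other. The flow of the reversed equation thus provides a continuous inverse of $\Phi_{s,t}$, with the same Sobolev regularity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By \eqref{sob} and \eqref{bv}, the left side of \eqref{reg} is bounded, locally uniformly in $x$, by two terms of the form $Cr^\lambda\rho^{-\mu}$. The pair $(\lambda,\mu)$ equals $(2s',2d/p')$ for $\sigma$. For $b$, it equals $(2/H-2+2s,\,2d/p)$ in case (a) and $(2/H-1,\,a)$ in case (b). In each case $\kappa=\lambda-\max\{1/H,\mu\}$ is positive, and
\[
r^\lambda\rho^{-\mu}\le r^\kappa(r/\rho)^{1/H}\qquad\text{for }r\le\rho\le1.
\]
So (M) holds.
\end{proof}

\end{document}
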